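\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newcommand{\para}{\par\medskip\refstepcounter{Proposition}%
  \noindent{\bf\theProposition.} }

\newcommand{\cA}{\mathscr A}
\newcommand{\cD}{\mathscr D}
\newcommand{\cH}{\mathscr H}
\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\newcommand{\cT}{\mathscr T}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\sE}{\mathsf E}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Hom}{Hom}
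\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title{Derived equivalences and the Beauville--Bogomolov decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the question of Huybrechts and Nieper-Wi\ss kirchen whether the
Beauville--Bogomolov decomposition is an invariant of the derived category.
We settle it for products of abelian and hyperk\"ahler varieties: two such
products are derived equivalent if and only if their factors are. No
assumption is made on deformation types.

The main step is a cancellation theorem for hyperk\"ahler factors. We quantize
the factor in a generic direction, and prove that the bimodules over the
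quantization form a semisimple category once the parameter is inverted. The
equivalence between the remaining factors is recovered as a multiplicity.

When Calabi--Yau factors are present we show that their number and dimensions,
as well as the derived category of their product, are derived invariants.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\para
Every smooth complex projective variety with trivial canonical bundle has a
finite \'etale cover of the form
\[ X=A\times S_1\times\dots\times S_r\times Z_1\times\dots\times Z_s, \tag{$*$} \]
where $A$ is an abelian variety, the $S_i$ are hyperk\"ahler, and the $Z_j$ are
Calabi--Yau~\cite{Be}. The factors are determined by $X$ up to order.

Suppose that $X'$ is a second product of this form. Derived equivalences between
the factors give an equivalence $D(X)\simeq D(X')$. Huybrechts and
Nieper-Wi\ss kirchen~\cite{HNW} raised the converse problem: does $D(X)$
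determine the decomposition, up to derived equivalence of the factors?

\para
It was proved in~\cite{HNW} that being abelian and being hyperk\"ahler are
derived invariant properties. Taelman~\cite{Ta} showed that an equivalence of
holomorphic symplectic varieties identifies their Looijenga--Lunts--Verbitsky Lie
algebras. Leijnse~\cite{Le} recently studied these Lie algebras beyond the
irreducible case, and again put forward the hope of understanding equivalences in
terms of the factors. Abuaf~\cite{Ab1,Ab2} used Hermitian forms on Hochschild
homology to reprove the invariance of the hyperk\"ahler property, and proved the
invariance of the number of holomorphic two-forms.

These methods compare cohomological invariants. To obtain an equivalence between
factors from them one needs a derived Torelli theorem, and none is available for
arbitrary hyperk\"ahler or Calabi--Yau varieties. In this paper we construct the
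equivalences directly.

\para {\bf Theorem A.} {\em
Let $X$ and $X'$ be products as in $(*)$ with $D(X)\simeq D(X')$. Put
$Z=\prod Z_j$ and $Z'=\prod Z'_j$. Then $r=r'$, $s=s'$, and after renumbering the
factors the following hold.
\begin{enumerate}
\item $D(A)\simeq D(A')$, $D(Z)\simeq D(Z')$, and
$D(S_i\times Z)\simeq D(S'_i\times Z)$ for all $i$.
\item $D(S_i)\simeq D(S'_i)$ if $s=0$, or if $S_i$ is a K3 surface.
\item $\HH^*(Z_j)\cong \HH^*(Z'_j)$ as graded rings, and
$\dim Z_j=\dim Z'_j$, for all $j$.
\end{enumerate}}

This answers the question completely for products of abelian and hyperk\"ahler
varieties, and in particular for all simply connected holomorphic symplectic
varieties. It also answers it for products of an abelian variety, K3 surfaces,
and one Calabi--Yau variety. In the remaining cases the theorem falls short of a
full answer; see Section~7.

\para
Theorem A rests on the following cancellation theorem. We regard $\HH^2(S)$ as a
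subspace of $\HH^2(S\times W)$ by the K\"unneth formula.

\para {\bf Theorem B.} {\em
Let $S$, $S'$ be hyperk\"ahler varieties, and let $W$, $W'$ be smooth projective
varieties with trivial canonical bundle. Suppose there is an equivalence
$D(S\times W)\simeq D(S'\times W')$ which maps $\HH^2(S)$ onto $\HH^2(S')$. Then
$D(W)\simeq D(W')$.}

\para
To prove Theorem B we deform $S$ in a generic noncommutative direction. The
equivalence deforms with it, while $W$ and $W'$ stay constant. On the generic
fibre very few kernels on $S\times S$ survive: they all come from graphs of
finitely many automorphisms. Two such graphs meet along a fixed locus of
codimension at least two, so there are no extensions between them. The resulting
semisimplicity lets us discard the higher cohomology of $S$ without changing the
morphisms in the direction of $W$.

The use of the generic fibre of a formal deformation of an equivalence is due to
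Huybrechts, Macr\`\i\ and Stellari~\cite{HMS}, who considered commutative
deformations of K3 surfaces. Noncommutative deformations already play a role
in~\cite{HNW}. We also use Verbitsky's argument for trianalytic
subvarieties~\cite{Ve} and Langton's elementary modifications~\cite{La}.

\para {\bf Plan of the paper.}
Section 2 collects the facts we need about Hochschild cohomology and
quantization.

In Section 3 we deduce Theorem A from Theorem B.

Section 4 shows that the equivalence in Theorem B can be quantized.

Section 5 proves Theorem B assuming one statement, Proposition~\ref{graphs},
whose proof occupies Section 6. We end with some open questions.

\para {\bf Conventions.}
Varieties are smooth, connected and projective over $\C$ unless stated otherwise.
We write $D(Y)$ for the bounded derived category of coherent sheaves. A
hyperk\"ahler variety is simply connected, with $H^0(\Omega^2)$ spanned by a
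symplectic form $\sigma$. A Calabi--Yau variety is simply connected of dimension
$n\geq3$, with trivial canonical bundle and $H^0(\Omega^p)=0$ for $0<p<n$. All
functors are derived, and derived categories carry their standard dg
enhancements.

\section{Background}

This section recalls known results in the form in which they will be used, and
defines generic Hochschild classes.

\para\label{hkr} {\bf Hochschild cohomology.}
A kernel from $Y$ to $Y'$ is an object $E\in D(Y'\times Y)$, and we denote
convolution by $\circ$. Every equivalence is given by a kernel~\cite{Or1}. Classes
$a\in\HH^*(Y)$ and $a'\in\HH^*(Y')$ give elements $E\cdot a$ and $a'\cdot E$ of
$\Ext^*(E,E)$. If $E$ is an equivalence, both maps to $\Ext^*(E,E)$ are ring
isomorphisms.

The HKR isomorphisms, corrected by $\sqrt{\td}$, identify the ring $\HH^*(Y)$
with
\[ \HT^*(Y)=\bigoplus_{p+q=*}H^p(Y,\wedge^qT_Y), \]
and the module $\HH_*(Y)$ with $H^*(Y,\C)$, on which $\HT^*(Y)$ acts by
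contraction~\cite{CV,CRV}. The map on Hochschild homology induced by $E$ becomes
the rational map $E^H$ defined by the Mukai vector
$v(E)=\ch(E)\sqrt{\td}$~\cite{MS}. By functoriality,
\[ a'\cdot E=E\cdot a\quad\Longrightarrow\quad a'\circ E^H=E^H\circ a; \]
see~\cite[\S6]{AT}. If $Y$ has a holomorphic volume form $\Omega$, then
$H^*(Y,\C)$ is a free $\HH^*(Y)$-module generated by $\Omega$.

Let $g$ be an automorphism of $Y$ of finite order, with graph $\Gamma_g$. The
formality of the derived fixed locus~\cite{ACH} gives
\[ \Ext^i(\cO_\Delta,\cO_{\Gamma_g})=\bigoplus_F\bigoplus_{p+q=i}
   H^{p-c_F}(F,\wedge^qT_F\otimes\det N_{F/Y}), \]
where $F$ runs over the components of $Y^g$ and $c_F$ is the codimension of $F$.

\para\label{llv} {\bf Hyperk\"ahler varieties.}
Let $S$ be hyperk\"ahler of dimension $d$. The symplectic form gives an
isomorphism of graded rings $\HH^*(S)\cong H^*(S,\C)$. So $\HH^i(S)=0$ for $i=1$,
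$i=2d-1$ and $i>2d$, and a general $\xi\in\HH^2(S)$ satisfies $\xi^d\neq0$.

Let $\g(S)\subset\End H^*(S,\C)$ be the complex Looijenga--Lunts--Verbitsky Lie
algebra~\cite{LL}. It is isomorphic to the simple Lie algebra
$\mathfrak{so}(b_2+2)$. It contains the degree operator and the cup product with
every class in $H^2(S,\C)$. The grading of $H^{p,q}(S)$ by $q-p$ gives a
decomposition $\g(S)=\g_{-2}\oplus\g_0\oplus\g_2$, and the action in~(\ref{hkr})
identifies $\HH^2(S)$ with $\g_2$~\cite{Ta}. Since
$\g_{-2}+[\g_{-2},\g_2]+\g_2$ is an ideal, $\g(S)$ is generated by $\HH^2(S)$ and
its complex conjugate.

\begin{Definition}
A class $\xi\in\HH^2(S)$ is {\em generic} if $\xi^d\neq0$ and every endomorphism
of $H^*(S,\Q)$ which commutes with $\xi$ commutes with $\g(S)$.
\end{Definition}

Generic classes exist. A rational endomorphism commuting with $\HH^2(S)$ commutes
with its conjugate, hence with $\g(S)$. Each of the countably many other rational
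endomorphisms commutes only with a proper subspace of $\HH^2(S)$.

\para\label{defs} {\bf Deformations.}
Put $R=\C[[t]]$, $R_n=R/t^{n+1}$ and $K=\C((t))$. A {\em deformation} of $Y$ over
a local Artin algebra $B$ is a $B$-algebroid deforming $\cO_Y$, in the analytic
topology, which is locally given by a star product. Deformations are classified
by Maurer--Cartan elements in the Dolbeault resolution of the dg Lie algebra of
polydifferential operators~\cite{Ko,BGNT}. We use two facts.
\begin{itemize}
\item[(D1)] If $Y$ has trivial canonical bundle, every deformation over $R_n$
extends to $R_{n+1}$. This follows from the global formality
theorem~\cite{Ko,Ye} and the Tian--Todorov theorem for polyvector
fields~\cite{BK}.
\item[(D2)] Let $B'\to B$ be a square-zero extension with kernel $I$. Fix
deformations of $Y$ and $Y'$ over $B'$, and a perfect kernel $E$ between their
restrictions to $B$. There is a class in $\Ext^2(E,E\otimes I)$ which vanishes if
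and only if $E$ lifts to $B'$. If the two deformations are modified by Hochschild
classes $a$, $a'$ with coefficients in $I$, this class changes by
$a'\cdot E-E\cdot a$. See~\cite{Lo1,Lo2,Tod}.
\end{itemize}

\para\label{quant} {\bf Quantized kernels.}
A {\em quantization} of $Y$ is a compatible system of deformations over the
$R_n$. Its limit $\cA$ is a DQ-algebroid in the sense of Kashiwara and
Schapira~\cite{KS}. Given quantizations of $Y$ and $Y'$, let $\cD(Y,Y')$ be the
bounded derived category of $\cA'\boxtimes\cA^{\rm op}$-modules with coherent
cohomology. Write $\gr$ for derived reduction modulo $t$, and $\one\in\cD(Y,Y)$
for the diagonal bimodule. We use the following results of~\cite[Chapters
1--3]{KS}; see also~\cite{Pe}.
\begin{itemize}
\item[(Q1)] Convolution preserves coherence and commutes with $\gr$. The complex
$\RHom(E,E')$ is perfect over $R$, with reduction $\RHom(\gr E,\gr E')$. The
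functor $\gr$ is conservative. If $\gr E$ is a sheaf, then $E$ is a module without
$t$-torsion.
\item[(Q2)] If $E_n$ is a compatible system of lifts to $R_n$ of a kernel $E_0$,
its homotopy limit lies in $\cD(Y,Y')$ and has reduction $E_0$. Indeed the limit
is cohomologically complete, and~\cite[Theorem 1.6.4]{KS} applies.
\item[(Q3)] Consider quantized hyperk\"ahler varieties of the same dimension $d$.
For a kernel $M$ between two of them, let $M^\vee$ be its dual over
$\cA'\boxtimes\cA^{\rm op}$, transposed and shifted by $[d]$. This operation
commutes with $\gr$, and
\[ M^{\vee\vee}\cong M,\qquad (M\circ L)^\vee\cong L^\vee\circ M^\vee,\qquad
   \RHom(M\circ L,M')\cong\RHom(L,M^\vee\circ M'). \]
\end{itemize}
The general duality theorem~\cite[Theorem 3.3.3]{KS} behind (Q3) involves a
dualizing bimodule. In our case its reduction is $\cO_\Delta[d]$. Since $\HH^1=0$,
(Q1) lets us lift the identity of $\cO_\Delta$, so this bimodule is $\one[d]$.

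\section{Reduction to the cancellation theorem}

In this section we prove Theorem A, assuming Theorem B. We first remove the
abelian factor. Then we show that the hypothesis of Theorem B holds for every
hyperk\"ahler factor.

\begin{Lemma}\label{seesaw}
Let $Q,Q'\in D(V\times Y)$. Suppose that for every closed point $x\in V$ we have
$Q_x\cong Q'_x$, $\Ext^{<0}(Q_x,Q_x)=0$ and $\End(Q_x)=\C$. Then $Q$ and $Q'$
differ by a line bundle on $V$.
\end{Lemma}

\begin{proof}
The relative $\RHom$ from $Q$ to $Q'$ is, locally on $V$, a complex of vector
bundles starting in degree zero. Its first differential has a one-dimensional
kernel at every point. So its $H^0$ is a line bundle compatible with base change,
and the evaluation map is an isomorphism on all fibres.
\end{proof}

\begin{Proposition}\label{abelian}
Let $A$, $A'$ be abelian varieties, and let $W$, $W'$ be simply connected with
trivial canonical bundle. If $D(A\times W)\simeq D(A'\times W')$, then
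$D(A)\simeq D(A')$ and $D(W)\simeq D(W')$.
\end{Proposition}

\begin{proof}
The varieties $W$ and $W'$ have no vector fields and no one-forms. By Rouquier's
theorem~\cite[Th\'eor\`eme 4.18]{Ro}, conjugation by the equivalence gives an
isomorphism $F:A\times\hat A\to A'\times\hat A'$ between the groups of
translations and twists by algebraically trivial line bundles.

Let $U$ and $U'$ be the families of kernels parametrized by these groups. By
Lemma~\ref{seesaw}, the conjugate of $U$ and $F^*U'$ differ by a line bundle on
$A\times\hat A$. Over $(A\times\hat A)^2$ the convolutions $U_1\circ U_2$ and
$U_2\circ U_1$ differ by $p_{14}^*\Pi\otimes p_{32}^*\Pi^{-1}$, where $\Pi$ is the
Poincar\'e bundle. This commutator does not change when $U$ is twisted by a line
bundle on the base, so $F$ preserves it. In other words $F$ is isometric. By the
theorem of Orlov and Polishchuk~\cite{Or2,Po}, every isometric isomorphism is
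induced by an equivalence $D(A)\simeq D(A')$.

After composing with an equivalence of abelian varieties, we may therefore assume
that $A'=\hat A$ and that $F$ is the isomorphism induced by $\Pi$. Let $P$ be the
kernel. The definition of $F$ now says that every translation of $A\times\hat A$
changes $P$ and $\Pi$ by the same line bundle. Hence $Q=P\otimes\Pi^{-1}$ is
invariant under all translations. Apply Lemma~\ref{seesaw} to the family of
translates of $Q$, and restrict to the origin. We get $Q\cong L\boxtimes N$, with
$L$ a line bundle on $A\times\hat A$ and $N\in D(W'\times W)$. The bundle $L$ is
translation invariant, so $\Pi\otimes L$ is an equivalence. Since
$P\cong(\Pi\otimes L)\boxtimes N$, so is $N$.
\end{proof}

\begin{Proposition}\label{match}
Let $X=\prod S_i\times Z$ and $X'=\prod S'_j\times Z'$ be as in Theorem A, without
abelian factors. For every equivalence $\Phi:D(X)\simeq D(X')$ there is a
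bijection $\pi$ such that $\Phi$ maps $\HH^2(S_i)$ onto $\HH^2(S'_{\pi(i)})$.
\end{Proposition}

\begin{proof}
All factors have $\HH^1=0$, so $\HH^2(X)=\bigoplus\HH^2(S_i)\oplus\HH^2(Z)$. Let
$\g(X)\subset\End H^*(X,\C)$ be the Lie algebra generated by $\HH^2(X)$ and its
conjugate, and define $\g(Z)$ in the same way. The algebras $\g(S_i)$ and $\g(Z)$
consist of traceless operators on different tensor factors. Hence
\[ \g(X)=\bigoplus_i\g(S_i)\oplus\g(Z) \]
is a direct sum of ideals, and similarly for $X'$. The map $\Phi^H$ is real, so it
carries $\g(X)$ to $\g(X')$. A simple ideal in a direct sum of ideals lies in one
of the summands. Thus $\g(S_i)$ is carried onto some $\g(S'_j)$, or into
$\g(Z')$. Accordingly $\HH^2(S_i)$ is carried onto $\HH^2(S'_j)$, or into
$\HH^2(Z')$.

We exclude the second case using a Hermitian form of the kind considered
in~\cite{Ab1}. For $a\in\HH^2(X)$ let $h(a)$ be the Mukai pairing of $a\Omega$
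with $\overline{a\Omega}$. The map $\Phi^H$ preserves the Mukai
pairing~\cite[Proposition 5.44]{Hu} and the line of volume forms. So $\Phi$
preserves $h$ up to a nonzero scalar. For $a=\bar\sigma_i\in H^2(\cO_{S_i})$ we
have $h(a)=0$ for degree reasons.

On the other hand $H^2(\cO_{Z'})=H^0(\wedge^2T_{Z'})=0$, so
$\HH^2(Z')=H^1(T_{Z'})$. Put $m=\dim Z'$. A nonzero $a\in\HH^2(Z')$ gives a
nonzero class $u=a\Omega_{Z'}\in H^{m-1,1}(Z')$, which is primitive because
$H^{m-2,0}(Z')=0$. The number $h(a)$ is a nonzero multiple of
$\int u\wedge\bar u$, so it is nonzero by the Hodge--Riemann relations. This
rules out the second case. The same argument for $\Phi^{-1}$ shows that $\pi$ is
a bijection.
\end{proof}

\para {\bf Proof of Theorem A(1).}
By Proposition~\ref{abelian} we may assume that there are no abelian factors.
Proposition~\ref{match} gives $r=r'$. By Theorem B we can cancel $S_i$ against
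$S'_{\pi(i)}$, for any $i$. Repeating this we obtain $D(Z)\simeq D(Z')$.

Write $S\sim S'$ if $D(S\times Z)\simeq D(S'\times Z)$. In the free abelian group
on the equivalence classes put $c=\sum[S_i]$ and $c'=\sum[S'_i]$. We prove $c=c'$
by induction on $r$, the case $r\leq1$ being clear. For $r\geq2$, cancellation and
the inductive hypothesis give $c-[S_i]=c'-[S'_{\pi(i)}]$ for each $i$. Summing
over $i$ yields $(r-1)c=(r-1)c'$. \qed

\para {\bf Proof of Theorem A(2).}
The case $s=0$ is contained in (1). Suppose $S=S_i$ is a K3 surface, and let
$\Phi:D(S\times Z)\simeq D(S'\times Z)$ be given by (1). Then $S'$ is a K3 surface
as well, and $\Phi^H$ carries $\g(S)$ to $\g(S')$. The Lie algebra $\g(S)$ is the
orthogonal Lie algebra of the Mukai pairing, so it generates $\End H^*(S,\C)$ as
an associative algebra. It follows that $\Phi^H=f\otimes f_1$ with $f$ and $f_1$
rational.

The equivalence acts on topological K-theory~\cite[\S2]{AT}. So $f\otimes f_1$
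maps $H^*(S,\Z)\otimes N$ onto $H^*(S',\Z)\otimes N$, where $N$ is
$K^0_{\rm top}(Z)$ modulo torsion. Scale $f$ so that it is integral and primitive.
Then $f_1$ preserves $N$, and taking determinants shows that $f$ is an isomorphism
of lattices. Since $f$ identifies the two orthogonal Lie algebras, it multiplies
the Mukai pairing by a scalar. This scalar is $1$, because both lattices are
unimodular of signature $(4,20)$. Finally $H^{0,2}(S)$ is the common kernel of the
operators in $\HH^2(S)$, so $f$ maps it to $H^{0,2}(S')$. Thus $f$ is a Hodge
isometry, and $D(S)\simeq D(S')$ by the derived Torelli theorem~\cite{Or1}. \qed

\para {\bf Proof of Theorem A(3).}
By (1) we have a graded algebra $B$ with two decompositions
$B=\bigotimes B_j=\bigotimes B'_k$, where $B_j=\HT^*(Z_j)$ and
$B'_k=\HT^*(Z'_k)$. Give $H^p(\wedge^qT_Z)$ the weight $p-q$. The weight and the
degrees in the separate factors $B_j$ define a torus of graded automorphisms of
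$B$. The second decomposition defines another one. Maximal tori are conjugate, so
after moving the second decomposition by an automorphism we may assume that the
two tori commute.

The subalgebra $B_j$ is the part of $B$ of degree zero in all the other factors,
so it is stable under the second torus. Choose minimal generators of $B_j$ which
are homogeneous for this torus. They are indecomposable in $B$, so each one lies
in some $B'_k$. Therefore $B_j=\bigotimes_kB_{jk}$, where the subalgebras
$B_{jk}=B_j\cap B'_k$ are graded by degree and by weight.

Put $n=\dim Z_j$. In $B_j$ the absolute value of the weight is at most the degree.
In positive degree equality holds only on two lines, spanned by $u\in H^n(\cO)$
and $u'\in H^0(\wedge^nT)$. Hence $u\in B_{jk}$ and $u'\in B_{jl}$ for some $k$
and $l$. The product $uu'$ spans the socle of $B_j$, so all other factors are
trivial. Suppose $k\neq l$. Then $u$ spans the socle of $B_{jk}$, every nonzero
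homogeneous element of $B_{jk}$ divides $u$, and so $B_{jk}=\C\oplus\C u$.
Similarly $B_{jl}=\C\oplus\C u'$. This is impossible, since
$H^1(\wedge^{n-1}T)\cong H^{1,1}(Z_j)\neq0$.

We conclude that $B_j\subset B'_k$. By symmetry the two decompositions coincide,
and in particular $s=s'$. The top degree of $B_j$ is $2\dim Z_j$, which gives the
statement about dimensions. \qed

\section{Quantizing the equivalence}

From now on we are in the setting of Theorem B, and $P$ denotes the kernel of the
equivalence. The goal of this section is to deform $P$ while keeping $W$ and $W'$
constant.

\para
The induced ring isomorphism maps $\HH^2(S)$ onto $\HH^2(S')$. By~(\ref{llv}) the
order of nilpotency of a general element determines the dimension, so
$\dim S=\dim S'=d$. Derived equivalent varieties have the same dimension, hence
$\dim W=\dim W'$.

Fix a generic class $\xi\in\HH^2(S)$, and let $\xi'\in\HH^2(S')$ be its image.
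Then $\xi'^d\neq0$. By (D1) there is a quantization $\cA$ of $S$ with first order
term $\xi$. We give $W$ and $W'$ their constant quantizations.

\begin{Proposition}\label{lift}
There exist a quantization $\cA'$ of $S'$ and a kernel
$\cP\in\cD(S\times W,S'\times W')$ with $\gr\cP\cong P$.
\end{Proposition}

\begin{proof}
By (Q2) it suffices to construct compatible deformations $\cA'_n$ and lifts $P_n$
over $R_n$. For $n=1$ take the deformation with class $\xi'$ and use (D2).

Suppose $\cA'_n$ and $P_n$ are given, with $n\geq1$. Extend $\cA'_n$ to $R_{n+1}$
by (D1). The obstruction to lifting $P_n$ lies in
\[ \Ext^2(P,P)\cong\HH^2(S')\oplus\HH^2(W'). \]
By (D2) we can make it vanish by modifying the extension $\cA'_{n+1}$, and
deforming $W'$ by $t^{n+1}o$ for some $o\in\HH^2(W')$. Let $P_{n+1}$ be a lift. We
have to show that $o=0$.

We differentiate with respect to $t$, as in the $T^1$-lifting arguments
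of~\cite{HMS,AT}. Pull everything back along
\[ R_{n+1}\longrightarrow R_n[\epsilon]/\epsilon^2,\qquad t\mapsto t+\epsilon. \]
We get first order deformations of the source and of the target of $P_n$. Their
classes are the derivatives of the Maurer--Cartan elements, namely
\[ \kappa\in\HH^2(\cA_n)\qquad\text{and}\qquad
   \kappa'+(n+1)t^no\ \in\ \HH^*(\cA'_n)\otimes\HH^*(W'). \]
Here Hochschild cohomology is taken over $R_n$, and $\kappa'\in\HH^2(\cA'_n)$
reduces to $\xi'$. Since $P_n$ lifts, (D2) shows that the two classes have the
same image in $\Ext^2(P_n,P_n)$.

The ring maps from the Hochschild cohomology of the source and of the target to
$\Ext^*(P_n,P_n)$ are isomorphisms, by d\'evissage from $n=0$. We have
$\kappa^{d+1}=0$ and $\kappa'^{d+1}=0$ for degree reasons, and $t^{2n}=0$ in
$R_n$. Therefore
\[ 0=\bigl(\kappa'+(n+1)t^no\bigr)^{d+1}=(d+1)(n+1)\,t^n\kappa'^d\otimes o. \]
The class $t^n\kappa'^d$ is the image of $\xi'^d$ in the exact sequence
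\[ \HH^{2d-1}(\cA'_{n-1})\longrightarrow\HH^{2d}(S')
   \xrightarrow{\ t^n\ }\HH^{2d}(\cA'_n). \]
The first term vanishes because $\HH^{2d-1}(S')=0$. So $t^n\kappa'^d\neq0$, and
$o=0$.
\end{proof}

\section{Proof of the cancellation theorem}

In this section we pass to the generic fibre and extract from $\cP$ an equivalence
between $W$ and $W'$. The geometric input is Proposition~\ref{graphs}, which will
be proved in Section 6.

\para {\bf The generic fibre.}
Let $\cD_K(Y,Y')$ be the category obtained from $\cD(Y,Y')$ by tensoring all
morphism complexes with $K$. It has finite-dimensional morphism spaces. The
standard t-structure induces a bounded t-structure on it, whose heart we denote by
$\cH(Y,Y')$. A coherent $t$-torsion module is killed by a power of $t$, so it
becomes zero. Thus every object of the heart is isomorphic to a coherent module
without $t$-torsion. We call such a module a {\em lattice}; its reduction is a
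coherent sheaf.

\begin{Proposition}\label{graphs}
There is a finite group $G$ of symplectic automorphisms of $S$ such that every
object of $\cH(S,S)$ has a lattice whose reduction is a direct sum of sheaves
$\cO_{\Gamma_g}$, $g\in G$.
\end{Proposition}

\para\label{noext}
For any finite group $G$ of symplectic automorphisms we have
\[ \Ext^1(\cO_{\Gamma_g},\cO_{\Gamma_h})=0\qquad\text{for all }g,h\in G. \]
If $g=h$ this group is $\HH^1(S)$. Otherwise the fixed locus of $g^{-1}h$ is
symplectic, hence of codimension at least two, and we apply the last formula
of~(\ref{hkr}).

\begin{Corollary}\label{semisimple}
For $M,M'\in\cH(S,S')$ the kernel $M^\vee\circ M'$ lies in $\cH(S,S)$. All
$\Ext^1$ groups in $\cH(S,S)$ and in $\cH(S,S')$ vanish, and both categories are
semisimple.
\end{Corollary}

\begin{proof}
Let $L,L'\in\cH(S,S)$, and choose lattices as in Proposition~\ref{graphs}. Then
$\Ext^1(L,L')=0$ by~(\ref{noext}), (Q1) and Nakayama's lemma. Convolution with a
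graph takes sheaves to sheaves, and $\cO_{\Gamma_g}^\vee=\cO_{\Gamma_{g^{-1}}}$.
So (Q1) also shows that $M\circ L\in\cH(S,S')$ and $L^\vee\in\cH(S,S)$.

Put $Q=M^\vee\circ M'$. For $i<0$ and all $L\in\cH(S,S)$ we have
\[ \Ext^i(L,Q)=\Ext^i(M\circ L,M')=0. \]
Hence $Q$ has no cohomology in negative degrees. The same holds for
$Q^\vee\cong M'^\vee\circ M$. Duality preserves $\cH(S,S)$ and reverses degrees,
so $Q\in\cH(S,S)$. It follows that $\Ext^1(M,M')=\Ext^1(\one,Q)=0$.

Finally, an abelian category with finite-dimensional morphism spaces, in which all
short exact sequences split, is semisimple.
\end{proof}

The next lemma is a special case of results of Keller and Nicol\'as~\cite{KeN}.

\begin{Lemma}\label{dg}
Let $\sE$ be a dg $K$-algebra with $H^i(\sE)=0$ for $i<0$ and $i=1$, such that
$\sE_0=H^0(\sE)$ is finite-dimensional and semisimple. Then $\sE$ has a model
which is $\sE_0$ in degree zero and vanishes in degree one and in negative
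degrees. Let $\varepsilon:\sE\to\sE_0$ be the projection for this model. Every dg
$\sE$-bimodule with cohomology only in degree zero is quasi-isomorphic to its
cohomology, with $\sE$ acting through $\varepsilon$.
\end{Lemma}

\begin{proof}
The truncation $\tau_{\leq0}\sE$ is quasi-isomorphic to $\sE_0$, so we may assume
that there is a map of dg algebras $\sE_0\to\sE$. The category of
$\sE_0$-bimodules is semisimple. As $H^1(\sE)=0$, the usual construction of a
minimal model produces a tensor algebra over $\sE_0$ on generators of degree at
least two.

Let $C$ be a dg bimodule as in the statement. Choose an $\sE_0$-bimodule
complement $C'$ to the cocycles in $C^0$. Then $C'\oplus C^{>0}$ is an acyclic dg
sub-bimodule. In the quotient, an $\sE_0$-bilinear lift of $H^0(C)$ to the
cocycles is a dg sub-bimodule, and its inclusion is a quasi-isomorphism.
\end{proof}

\para\label{psi} {\bf The functor $N$.}
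Choose classical generators $T$ of $D(W)$ and $T'$ of $D(W')$, and put
$\Lambda'=\REnd(T')$. Consider the dg functor
\[ \Psi:D(W)\longrightarrow\cD_K(S,S'\times W'),\qquad
   F\mapsto\cP\circ(\one\boxtimes F). \]
The diagonal of $W'$ lies in the thick subcategory generated by
$T'\boxtimes T'^*$. Convolving, we see that $\Psi(T)$ lies in the thick
subcategory generated by $M_1\boxtimes T'$, where $M_1\in\cD_K(S,S')$ is the
pushforward of $\Psi(T)\otimes T'^*$ along $W'$.

Let $M\in\cH(S,S')$ be the direct sum of the cohomology objects of $M_1$, and put
$\sE=\REnd(M)$. Then $\Psi$ takes values in the thick subcategory $\cT$ generated
by $M\boxtimes T'$. By the K\"unneth formula and Morita theory, $\cT$ embeds in
$\Perf(\sE\otimes\Lambda')$. Corollary~\ref{semisimple} shows that
Lemma~\ref{dg} applies to $\sE$. We define $N$ to be the composition
\[ D(W)\xrightarrow{\ \Psi\ }\cT\subset\Perf(\sE\otimes\Lambda')
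   \xrightarrow{\ \varepsilon^*\ }\Perf(\sE_0\otimes\Lambda'). \]

\begin{Proposition}\label{homs}
There is a quasi-isomorphism of dg bifunctors on $D(W)$
\[ \RHom(NF,NF')\simeq\RHom(F,F')\otimes K. \]
\end{Proposition}

\begin{proof}
For kernels $U$, $U'$ with source $S$ and a common target, let
$\iHom(U,U')\in\cD_K(S,S)$ be the object which represents
$L\mapsto\RHom(U\circ L,U')$, when there is one. This is a dg bifunctor where it
is defined. By (Q3) and the K\"unneth formula,
\begin{align*}
\iHom(M\boxtimes T',M\boxtimes T')&\simeq(M^\vee\circ M)\otimes\Lambda',\\
\iHom(\one\boxtimes F,\one\boxtimes F')&\simeq\one\otimes\RHom(F,F').
\end{align*}
In particular $\iHom$ is defined on $\cT$. Convolution with $\cP$ is fully
faithful, by (Q1), because its reduction is. It commutes with convolution by $L$
on the right. Hence
\[ \iHom(\Psi F,\Psi F')\simeq\one\otimes\RHom(F,F'). \tag{1} \]

Next we construct a functor which extracts the multiplicity of $\one$. The object
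$L_0=\one\oplus(M^\vee\circ M)$ lies in $\cH(S,S)$ by Corollary~\ref{semisimple}.
Use the projection of Lemma~\ref{dg} to view $\Hom(\one,L_0)$ as a left dg module
over $\REnd(L_0)$, and set
\[ \mu=\RHom(L_0,-)\otimes_{\REnd(L_0)}\Hom(\one,L_0). \]
This is a dg functor to complexes of $K$-vector spaces. On summands of $L_0$ its
cohomology is the functor $\Hom(\one,-)$, placed in degree zero. In particular
$\mu(\one)=K$.

Put $b=\mu\circ\iHom$. By (1) we have
$b(\Psi F,\Psi F')\simeq\RHom(F,F')\otimes K$.

We now compute $b$ on all of $\cT$. The dg $\sE$-bimodule $\mu(M^\vee\circ M)$ has
cohomology
\[ \Hom(\one,M^\vee\circ M)=\End(M)=\sE_0 \]
in degree zero only. By Lemma~\ref{dg} it is quasi-isomorphic to $\sE_0$, with
$\sE$ acting through $\varepsilon$. So the value of $b$ on the generator
$M\boxtimes T'$ is the $(\sE\otimes\Lambda')$-bimodule $\sE_0\otimes\Lambda'$.
The bifunctor $(U,U')\mapsto\RHom(\varepsilon^*U,\varepsilon^*U')$ has the same
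value. A dg bifunctor on perfect modules is determined by this bimodule, so the
two bifunctors agree. Evaluating them on $\Psi F$ and $\Psi F'$ finishes the
proof.
\end{proof}

\para {\bf Proof of Theorem B.}
Extend scalars to an algebraic closure $\bar K$ of $K$. The algebra
$\sE_0\otimes_K\bar K$ is a product of matrix algebras. So $N$ becomes a finite
collection of dg functors
\[ N_\alpha:D(W_{\bar K})\longrightarrow D(W'_{\bar K}), \]
and these are given by kernels~\cite{Toe}. Proposition~\ref{homs} is a
quasi-isomorphism of bimodules, so it survives the extension of scalars. For all
closed points $w,w'$ of $W_{\bar K}$ we get
\[ \bigoplus_\alpha\Ext^*(N_\alpha\cO_w,N_\alpha\cO_{w'})
   \cong\Ext^*(\cO_w,\cO_{w'}). \]

Take $w=w'$ and look at degree zero. We see that for each $w$ exactly one of the
objects $N_\alpha\cO_w$ is nonzero. The locus where $N_\alpha\cO_w\neq0$ is
closed, being the projection of the support of the kernel. Since $W$ is connected,
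only one $N_\alpha$ is nonzero. It is fully faithful by the criterion of Bondal
and Orlov~\cite[Proposition 7.1]{Hu}. It is then an equivalence, because $W$ and
$W'$ have the same dimension and trivial canonical
bundles~\cite[Corollary 7.8]{Hu}.

The kernel of this equivalence, its inverse, and the isomorphisms of their
convolutions with the diagonals are defined over a finitely generated
$\C$-subalgebra of $\bar K$. Restricting to a closed point of its spectrum gives
$D(W)\simeq D(W')$. \qed

\section{Kernels on a generic quantization}

This section proves Proposition~\ref{graphs}. We first determine the support of
the reduction of a lattice. Then we make the reduction semistable, and finally we
identify it.

\para
Fix an ample line bundle $H$ on $S$, and the hyperk\"ahler metric whose K\"ahler
form $\omega_I$ has class $c_1(H)$. Normalize $\sigma$ so that its real part is
the K\"ahler form $\omega_J$ of a second complex structure $J$. Let $G$ be the
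group of holomorphic isometries of $S$ preserving $\sigma$. It is compact and $S$
has no vector fields, so $G$ is finite.

\begin{Lemma}\label{support}
Let $E$ be a nonzero coherent sheaf on $S\times S$ which lifts to an
$\cA_1$-bimodule flat over $R_1$. Then $\dim E=d$, the $d$-dimensional components
of its support are graphs of elements of $G$, and
$v(E)=\sum_gm_g\,v(\cO_{\Gamma_g})$, where $m_g$ is the multiplicity of $E$ along
$\Gamma_g$.
\end{Lemma}

\begin{proof}
By (D2) we have $\xi\cdot E=E\cdot\xi$. So $E^H$ commutes with $\xi$, and hence
with $\g(S)$, since $\xi$ is generic. In particular $E^H$ preserves degrees, which
means that $v(E)\in H^{2d}(S\times S)$. The lowest degree term of $v(E)$ is the
class of the effective cycle $\Gamma$ formed by the top-dimensional components of
the support. Therefore $\dim E=d$ and $v(E)=[\Gamma]$.

Write $\alpha_1$, $\alpha_2$ for the two pullbacks to $S\times S$ of a class or a
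form $\alpha$ on $S$. Since $E^H$ commutes with cup products,
\[ (\alpha_1-\alpha_2)\cup[\Gamma]=0\qquad\text{for all }\alpha\in H^2(S,\C).
   \tag{2} \]
If $m$ is the degree of $\Gamma$ over the first factor, it follows that
$\int_\Gamma(\alpha_1+\alpha_2)^d=2^dm\int_S\alpha^d$. The right hand side is the
same for $\alpha=\omega_I$ and for $\alpha=\omega_J$. Thus
\[ \int_\Gamma(\omega_{J,1}+\omega_{J,2})^d
  =\int_\Gamma(\omega_{I,1}+\omega_{I,2})^d=d!\operatorname{vol}(\Gamma). \]
This is the case of equality in Wirtinger's inequality for $J$. As in~\cite{Ve},
the tangent space at every smooth point of every component of $\Gamma$ is
therefore stable under $J$.

Put $\eta=\sigma_1-\sigma_2$. By (2) the integral over $\Gamma$ of
$\eta\wedge\bar\eta\wedge(\omega_{I,1}+\omega_{I,2})^{d-2}$ is zero. The integrand
is a positive multiple of the squared norm of the restriction of $\eta$. So $\eta$
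vanishes on the same tangent spaces, and there $\omega_{J,1}=\omega_{J,2}$.
Together with $J$-stability, this says that the two pullbacks of the metric agree.

Near a smooth point, each component of $\Gamma$ is thus the graph of a local
holomorphic isometry preserving $\sigma$. The Riemannian manifold $S$ is real
analytic, complete and simply connected, so this isometry extends to a global
one~\cite[Chapter VI, \S6]{KN}. The extension $g$ preserves the parallel tensors
$I$ and $\sigma$, so $g\in G$. By irreducibility the component equals $\Gamma_g$.
It remains to recall that $v(\cO_{\Gamma_g})=[\Gamma_g]$.
\end{proof}

\para {\bf Hilbert polynomials.}
Polarize $S\times S$ by $H\boxtimes H$. All the sheaves $\cO_{\Gamma_g}$ have the
same Hilbert polynomial $P_0(x)$. For a sheaf $E$ of dimension at most $d$, write
its Hilbert polynomial as
\[ \rho(E)P_0+p(E),\qquad \rho(E)\in\Q,\quad\deg p(E)<d. \]
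Let $p_e(E)$ be the sum of the terms of $p(E)$ of degree at least $e$. These
invariants are additive, and their denominators are bounded. We order polynomials
by their values for $x\gg0$. Lemma~\ref{support} shows that $p(E)=0$ whenever $E$
lifts flatly to $R_1$. In particular this holds for the reduction of any lattice.

\begin{Lemma}\label{langton}
Every object of $\cH(S,S)$ has a lattice $L$ such that $p(F)\leq0$ for all
subsheaves $F\subset\gr L$.
\end{Lemma}

\begin{proof}
We adapt Langton's argument~\cite{La}, \cite[Appendix 2.B]{HL}. Call a lattice
$e$-good if $p_e\leq0$ on all subsheaves of its reduction. Every lattice is
$d$-good. Given an $(e+1)$-good lattice $L^0$, with $0\leq e<d$, we construct an
$e$-good one.

Suppose $L^n$ is defined. Let $B_n\subset\gr L^n$ be the step of the
Harder--Narasimhan filtration made of the largest subsheaf of dimension less than
$d$ and the semistable factors with $p_e>0$. Put $Q_n=\gr L^n/B_n$. Then:
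\begin{itemize}
\item[(a)] $Q_n$ is zero or pure of dimension $d$, and its subsheaves have
$p_e\leq0$;
\item[(b)] every quotient of $B_n$ has $p_e\geq0$, with equality only if it has
dimension less than $e$.
\end{itemize}
In particular $p_e(B_n)=-p_e(Q_n)$ is the maximum of $p_e$ on the subsheaves of
$\gr L^n$. Define $L^{n+1}=\ker(L^n\to Q_n)$. There is an exact sequence
\[ 0\to Q_n\xrightarrow{\ t\ }\gr L^{n+1}\to B_n\to0. \]
It induces a map $u_n:Q_n\to Q_{n+1}$ whose cokernel is a quotient of $B_n$. By
(a) and (b),
\[ p_e(B_{n+1})=p_e(B_n)+p_e(\ker u_n)-p_e(\operatorname{coker}u_n)\leq p_e(B_n). \]

As $L^0$ is $(e+1)$-good, $p_e(B_0)$ is a multiple of $x^e$. So the $p_e(B_n)$ form
a non-increasing sequence of non-negative multiples of $x^e$, which must become
constant. If the limit is zero, we are done.

Suppose the limit is positive. For large $n$ the cokernel of $u_n$ has dimension
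at most $e-1\leq d-2$, by (b). Then $\rho(Q_n)$ is non-increasing, hence eventually
constant, and from that point on $u_n$ is injective by purity. The $Q_n$ now form
an increasing chain of pure sheaves which agree outside codimension two. They have
a common reflexive hull~\cite[\S1.1]{HL}, so $u_n$ is an isomorphism for large
$n$.

The module $L^n/L^{n+2}$ is an extension of $Q_n$ by $Q_{n+1}$ on which $t$ acts by
$u_n$. It is therefore a flat lift of $Q_n$ to $R_1$. This forces $p(Q_n)=0$, a
contradiction.
\end{proof}

\para {\bf Proof of Proposition~\ref{graphs}.}
Let $L$ be as in Lemma~\ref{langton}, and put $F=\gr L$. A nonzero sheaf of
dimension less than $d$ has $p>0$, so $F$ is pure. By Lemma~\ref{support} it is
supported on the union of the $\Gamma_g$. We identify each graph with $S$, and
measure slopes with $H$. Since $c_1(S)=0$, the coefficient of $x^{d-1}$ in $p(E)$,
for a sheaf $E$ on a graph, is a positive multiple of $c_1(E)H^{d-1}$. The
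coefficient of $x^{d-2}$ is a positive multiple of $\ch_2(E)H^{d-2}$.

We claim that $F$ has a finite filtration whose factors are torsion-free sheaves
on graphs, with $\mu_{\max}\leq0$. Number the graphs, and let $F_j\subset F$ be the
largest subsheaf supported on the first $j$ of them. The quotient $F_j/F_{j-1}$ is
pure and supported on the $j$-th graph. Let $\mathscr I$ be the ideal of this
graph, and let $A_k\subset F_j/F_{j-1}$ be the subsheaf killed by $\mathscr I^k$.
Distinct graphs meet in codimension at least two, so outside codimension two $A_1$
agrees with the subsheaf of $F$ killed by $\mathscr I$. Hence
$\mu_{\max}(A_1)\leq0$. The normal bundle of the graph is isomorphic to $T_S$, so
there are injections
\[ A_{k+1}/A_k\hookrightarrow\Sym^kT_S\otimes A_1. \]
The bundle $T_S$ is Hermite--Einstein of slope zero, so the right hand side has
$\mu_{\max}\leq0$. This proves the claim.

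The polynomials $p(E)$ of the factors $E$ add up to $p(F)=0$. Looking at the
coefficient of $x^{d-1}$, we find that every $E$ is slope semistable of degree
zero. The Bogomolov inequality and the Hodge index theorem give
\[ \ch_2(E)H^{d-2}\leq\ch_2(E^{**})H^{d-2}\leq0. \]
Looking at the coefficient of $x^{d-2}$, we find that equality holds throughout.

A reflexive semistable sheaf with $c_1H^{d-1}=\ch_2H^{d-2}=0$ is an iterated
extension of flat bundles~\cite[Theorems 1 and 2]{Si}. Since $S$ is simply
connected, $E^{**}$ is trivial. Consequently $p(E)\leq0$, with equality only if
$E=E^{**}$. Summing once more, we conclude that every $E$ is a trivial bundle.

Thus $F$ is an iterated extension of sheaves $\cO_{\Gamma_g}$. By~(\ref{noext}) it
is their direct sum. \qed

\section{Open questions}

\para
Two cases of the question of Huybrechts and Nieper-Wi\ss kirchen for products
are not decided by Theorem~A.

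$(1)$ If $s\geq2$, are the individual Calabi--Yau factors derived equivalent?

$(2)$ If $s\geq1$ and $\dim S_i\geq4$, can the factor $Z$ be removed from the
equivalence $D(S_i\times Z)\simeq D(S'_i\times Z)$?

Both would follow from a cancellation theorem for Calabi--Yau factors. Our method
does not give one. Points survive every deformation of a Calabi--Yau variety, so
the analogue of Lemma~\ref{support} is false.

\end{document}
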